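\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\intd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The optimal form of L\'evy's phenomenon]{The optimal form of L\'evy's phenomenon for random analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain an integral test for the Wiman-Valiron inequality for random power series, in the plane and in the unit disk. It holds for independent centred random variables of bounded variance, where earlier results required subgaussian tails. For identically distributed variables we show that finite variance is necessary, and we find the exact tail condition under which the exceptional set can be chosen non-random. In the disk, the best exponent of $\log\frac1{1-r}$ in the inequality of Agneessens and Grosse-Erdmann turns out to be $\frac12$.
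\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

Multiplying the coefficients of a power series by independent random variables tends to reduce its maximum modulus. This paper determines by how much, in terms of the maximum term, and for which random variables. The upper estimates are Theorems \ref{t-plane} and \ref{t-disk}. Theorems \ref{t-sharp} and \ref{t-law} show that both their conclusions and their hypotheses are optimal.

We first recall what is known.

\subsection{Wiman-Valiron theory}
Let $f(z)=\sum_{n=0}^\infty a_nz^n$ be non-constant and analytic for $|z|<R$, where $R=\infty$ or $R=1$, and put
\[
M_f(r)=\max_{|z|=r}|f(z)|,\qquad \mu_f(r)=\max_{n\geq0}|a_n|r^n.
\]
The \emph{logarithmic measure} of $E\subset[0,R)$ is $\int_{E\cap[1,\infty)}\frac{\intd r}{r}$ if $R=\infty$ and $\int_E\frac{\intd r}{1-r}$ if $R=1$. We write $\log_n$ for the $n$-th iterate of the logarithm.

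Refining work of Wiman \cite{Wiman} and Valiron \cite{Valiron}, Rosenbloom \cite{Rosenbloom} proved for entire $f$, $n\geq2$ and $\delta>0$ that
\begin{equation}\label{eq-ros}
M_f(r)\leq C\mu_f(r)\big(\log\mu_f(r)\big)^{\frac12}\log_2\mu_f(r)\cdots\log_{n-1}\mu_f(r)\big(\log_n\mu_f(r)\big)^{1+\delta}
\end{equation}
outside a set of finite logarithmic measure. One cannot take $\delta=0$, see \cite[p.\ 334]{Hayman}. Versions for the disk are due to K\"ov\'ari \cite{Kovari}, Sule\u{\i}manov \cite{Suleimanov}, and Skaskiv and Kuryliak \cite{SK20}; they are surveyed in \cite{GE}. Answering a question from \cite{GE}, Maci\'a \cite{Macia} has recently shown that \eqref{eq-ros} holds in the disk when $\mu_f(r)$ is replaced throughout by $\frac{\mu_f(r)}{1-r}$.

\subsection{Random entire functions}
Given independent complex random variables $X_n$, $n\geq0$, we write
\[
F(z)=\sum_{n=0}^\infty a_nX_nz^n.
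\]
L\'evy \cite{Levy} discovered, for Steinhaus variables and regular coefficients, that the exponent $\frac12$ in Wiman's inequality drops to $\frac14$ when $M_f$ is replaced by $M_F$. For random signs and any entire $f$, Erd\H{o}s and R\'enyi \cite{ER} obtained that, almost surely,
\begin{equation}\label{eq-er}
M_F(r)\leq C\mu_f(r)\big(\log\mu_f(r)\big)^{\frac14}\big(\log_2\mu_f(r)\big)^{1+\delta}
\end{equation}
outside a set of finite logarithmic measure. Skaskiv asked about unbounded variables. Kuryliak \cite{Kuryliak} treated centred subgaussian sequences, with a larger power of $\log_2\mu_f$. Agneessens and Grosse-Erdmann \cite[Theorem 1.1]{AGE} then proved \eqref{eq-er} itself for such sequences, with an exceptional set that is not random.

We will assume only that
\begin{equation}\label{eq-V}
\sup_{n\geq0}\EE|X_n|^2<\infty. \tag{V}
\end{equation}
For a non-random exceptional set we need the stronger condition
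\begin{equation}\label{eq-T}
\sup_{n\geq0}\PP(|X_n|>y)=O\Big(\frac{(\log y)^2}{y^4}\Big),\quad y\to\infty, \tag{T}
\end{equation}
which is satisfied as soon as the fourth moments are bounded.

\begin{definition}
An increasing function $\Psi:[2,\infty)\to(0,\infty)$ is \emph{admissible} if
\[
\int_2^\infty\frac{\intd x}{\sqrt{x}\,\Psi(x)}<\infty.
\]
\end{definition}

A related condition appears in the deterministic work of Sule\u{\i}manov, see \cite[Theorem 1.4]{GE}.

\begin{theorem}\label{t-plane}
Let $f$ be a non-constant entire function, let $\Psi$ be admissible, and let $(X_n)_{n\geq0}$ be an independent centred sequence satisfying \eqref{eq-V}. Then $F$ is almost surely entire, and there is a constant $C>0$ such that, almost surely,
\begin{equation}\label{eq-plane}
M_F(r)\leq C\mu_f(r)\Big(\Psi\big(\log\mu_f(r)\big)\log_2\mu_f(r)\Big)^{\frac12}
\end{equation}
outside a random set of finite logarithmic measure.

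If \eqref{eq-T} holds, then there is a non-random set $E$ of finite logarithmic measure such that, almost surely, \eqref{eq-plane} holds for all sufficiently large $r\notin E$.
\end{theorem}

For instance, taking $\Psi(x)=\sqrt x\log x\,(\log_2x)^{1+2\delta}$ for large $x$ gives
\begin{equation}\label{eq-ex}
M_F(r)\leq C\mu_f(r)\big(\log\mu_f(r)\big)^{\frac14}\log_2\mu_f(r)\big(\log_3\mu_f(r)\big)^{\frac12+\delta}.
\end{equation}

\subsection{Random analytic functions in the disk}
After work of Kuryliak and Skaskiv \cite{KS22}, \cite{KS23}, it was shown in \cite[Theorem 1.2]{AGE} that, for independent centred subgaussian sequences, almost surely
\begin{equation}\label{eq-age}
M_F(r)\leq C\frac{\mu_f(r)}{(1-r)^{\frac12}}\Big(\log\frac1{1-r}\Big)^{\gamma}\Big(\log\frac{\mu_f(r)}{1-r}\Big)^{\frac14}\Big(\log_2\frac{\mu_f(r)}{1-r}\Big)^{1+\delta}
\end{equation}
outside a set of finite logarithmic measure, with $\gamma=\frac34+\delta$. Since $\mu_f$ may be bounded in the disk, we put
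\[
L_f(r)=\max\{2,\log\mu_f(r)\}.
\]

\begin{theorem}\label{t-disk}
Let $f$ be a non-constant analytic function in the unit disk, let $\Psi$ be admissible, and let $(X_n)_{n\geq0}$ be an independent centred sequence satisfying \eqref{eq-V}. Then $F$ is almost surely analytic in the disk, and there is a constant $C>0$ such that, almost surely,
\begin{equation}\label{eq-disk}
M_F(r)\leq C\frac{\mu_f(r)}{(1-r)^{\frac12}}\bigg(\Psi\Big(\log\frac{\mu_f(r)}{1-r}\Big)\log\frac{L_f(r)}{1-r}\bigg)^{\frac12}
\end{equation}
outside a random set of finite logarithmic measure. If the $X_n$ are identically distributed, or if \eqref{eq-T} holds, then \eqref{eq-disk} can be replaced by
\begin{equation}\label{eq-disk2}
M_F(r)\leq C\frac{\mu_f(r)}{(1-r)^{\frac12}}\bigg(\Psi\big(L_f(r)\big)\log\frac{L_f(r)}{1-r}\bigg)^{\frac12}.
\end{equation}

If \eqref{eq-T} holds, then there is a non-random set $E$ of finite logarithmic measure such that, almost surely, \eqref{eq-disk2} holds for all $r\notin E$ sufficiently close to $1$.
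\end{theorem}

The choice $\Psi(x)=\sqrt x(\log x)^{1+2\delta}$ yields \eqref{eq-age} with $\gamma=\frac12$.

We point out that, for subgaussian sequences, this special case and \eqref{eq-ex} can also be obtained by inserting the inequalities of Maci\'a and of Rosenbloom into \cite[Theorems 4.5 and 3.4]{AGE}. That argument does not reach condition \eqref{eq-V} or inequality \eqref{eq-disk2}, and it says nothing about optimality.

\subsection{Optimality}
In the next two results $X$ is an arbitrary complex random variable and $(X_n)_{n\geq0}$ is a sequence of independent copies of $X$. We set $M_F(r)=\infty$ if $r$ is not smaller than the radius of convergence of $F$.

\begin{theorem}\label{t-sharp}
Suppose that $X$ is not almost surely constant.
\begin{enumerate}[label=\emph{(\alph*)}]
\item Let $\Psi:[2,\infty)\to(0,\infty)$ be increasing but not admissible. Then there is an entire function $f$ such that, almost surely, \eqref{eq-plane} fails on a set of infinite logarithmic measure for every $C>0$. The same is true in the disk for \eqref{eq-disk}.
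\item There are an analytic function $f$ in the disk and $c>0$ such that, almost surely, on a set of infinite logarithmic measure,
\[
M_F(r)\geq c\frac{\mu_f(r)}{(1-r)^{\frac12}}\Big(\log\frac1{1-r}\Big)^{\frac12}\Big(\log\frac{\mu_f(r)}{1-r}\Big)^{\frac14}
\quad\text{and}\quad
c\log\frac{\mu_f(r)}{1-r}\leq\log\frac1{1-r}.
\]
\end{enumerate}
\end{theorem}

By (a), neither \eqref{eq-er} nor \eqref{eq-ex} holds with $\delta=0$. By (b), inequality \eqref{eq-age} fails for every $\gamma<\frac12$, whatever power of the last factor is allowed. Agneessens and Grosse-Erdmann read \cite[p.\ 755]{KS22} as conjecturing that $\gamma=\frac14+\delta$ is the right exponent, at least for certain random variables. In this form the conjecture is therefore false for every non-degenerate i.i.d.\ sequence.

Let us say that $X$ has the \emph{L\'evy property} in the plane if, for every non-constant entire $f$ and every admissible $\Psi$, there are almost surely a number $C$ and a set $E$ of finite logarithmic measure such that \eqref{eq-plane} holds outside $E$. We call the property \emph{uniform} if $E$ can be chosen non-random, the inequality then being required only beyond some random radius. In the disk we make the same definitions with \eqref{eq-disk}.

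\begin{theorem}\label{t-law}
The following holds both in the plane and in the disk.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $X$ has the L\'evy property if and only if $\EE|X|^2<\infty$ and $\EE X=0$.
\item $X$ has the uniform L\'evy property if and only if $\PP(|X|>y)=O(y^{-4}(\log y)^2)$ as $y\to\infty$ and $\EE X=0$.
\end{enumerate}
\end{theorem}

\subsection{Notation and organisation}
We write $a\lesssim b$ if $a\leq Cb$ with a constant that may depend on $f$, $\Psi$ and the distributions of the $X_n$, and $a\asymp b$ for a two-sided estimate. Increasing means non-decreasing, $\|g\|=\max_{|z|=1}|g(z)|$, and $(\sigma_n)_n$ is a sequence of independent random signs that is independent of all other variables.

Section \ref{s-prelim} contains two estimates for random Fourier series. In Section \ref{s-cells} we cut the set of radii into intervals on which the significant terms of $f$ stay in a fixed window, and we count these intervals. This count takes the place of the Wiman-Valiron inequality in the earlier proofs. Theorems \ref{t-plane} and \ref{t-disk} are proved in Sections \ref{s-plane} and \ref{s-disk}, and Theorems \ref{t-sharp} and \ref{t-law} in Section \ref{s-opt}. We do not consider the more general measures for exceptional sets of \cite[Section 5]{AGE}.

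\section{Some preliminary results}\label{s-prelim}

We rely on three known inequalities. The first is due to Salem and Zygmund \cite{SZ}, see also \cite[Chapter 6]{Kahane}: for $w\geq2$ and complex $c_n$,
\begin{equation}\label{eq-sz}
\EE\Big\|\sum_{n=1}^w\sigma_nc_nz^n\Big\|\leq C\Big(\log w\sum_{n=1}^w|c_n|^2\Big)^{\frac12}.
\end{equation}
The second is a special case of the Fuk-Nagaev inequality of Einmahl and Li \cite[Section 3]{EL}. If $S=\sum Z_n$ is a finite sum of independent centred random variables in a separable Banach space with $\EE\|Z_n\|^5<\infty$, then, for $y>0$,
\begin{equation}\label{eq-fn}
\PP\big(\|S\|\geq2\EE\|S\|+y\big)\leq\exp\Big(-\frac{y^2}{3\sum\EE\|Z_n\|^2}\Big)+\frac{C}{y^5}\sum\EE\|Z_n\|^5.
\end{equation}
The third is Talagrand's Sudakov minoration for random signs \cite[Section 5.3]{Talagrand}. If the vectors $\tau_1,\ldots,\tau_N\in\mathbb R^d$ have mutual Euclidean distances at least $s$ and all their coordinates are bounded by $K$ in modulus, then
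\begin{equation}\label{eq-sud}
\EE\max_{l\leq N}\sum_{n=1}^d\sigma_n\tau_{l,n}\geq c\min\Big\{s\sqrt{\log N},\frac{s^2}{K}\Big\}.
\end{equation}
In all three, $C$ and $c$ are positive absolute constants.

Put $\theta(y)=\min\{y,y^5\}$ for $y\geq0$.

\begin{lemma}\label{l-upper}
Let $(X_n)_{n\geq0}$ be an independent centred sequence satisfying \eqref{eq-V}. There is $C_0>0$ with the following property. Let $w\geq2$ and $n_0\geq0$ be integers, let $|b_n|\leq e^{1-|n-n_0|/w}$ for all $n$, and let $u\geq(w\log w)^{\frac12}$. Then $P:=\PP(\|\sum_{n}b_nX_nz^n\|>C_0u)$ satisfies
\begin{equation}\label{eq-up}
P\lesssim e^{-2u^2/w}+w\sup_n\EE\,\theta\Big(\frac{|X_n|}{u}\Big)\lesssim\frac{w}{u^2}.
\end{equation}
If \eqref{eq-T} holds, then
\begin{equation}\label{eq-upT}
P\lesssim e^{-2u^2/w}+\frac{w\big(\log(2+u)\big)^2}{u^4}.
\end{equation}
\end{lemma}

\begin{proof}
The series converges absolutely almost surely, so by Fatou's lemma we may suppose that only finitely many $b_n$ are non-zero. Note that $\sum|b_n|\lesssim w$ and $\sum|b_n|^2\lesssim w$. Let $\xi_n=b_nX_n$. Since $\theta(ay)\leq e^4a\theta(y)$ for $0\leq a\leq e$, we have
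\[
\Theta:=\sum_n\EE\,\theta\Big(\frac{|\xi_n|}u\Big)\lesssim w\sup_n\EE\,\theta\Big(\frac{|X_n|}u\Big).
\]
Let $\xi_n'=\xi_n1_{\{|\xi_n|\leq u\}}$ and $Z_n=(\xi_n'-\EE\xi_n')z^n$. Outside an event of probability at most $\Theta$ we have $\xi'_n=\xi_n$ for all $n$. As the $\xi_n$ are centred,
\[
\sum_n|\EE\xi_n'|\leq\frac1u\sum_n\EE|\xi_n|^2\lesssim\frac wu\lesssim u.
\]
It therefore suffices to estimate $S=\sum Z_n$. We have $\EE\|Z_n\|^2\lesssim|b_n|^2$ and $\sum\EE\|Z_n\|^5\leq32u^5\Theta$. Symmetrize, and apply \eqref{eq-sz} conditionally to each of the blocks $qw\leq n-n_0<(q+1)w$, $q\in\mathbb Z$. With Jensen's inequality this gives
\[
\EE\|S\|\lesssim\sum_{q\in\mathbb Z}e^{-|q|}(w\log w)^{\frac12}\lesssim u.
\]
Now \eqref{eq-fn}, with $y$ a large multiple of $u$, yields the first inequality in \eqref{eq-up}. The second follows from $\theta(y)\leq y^2$.

Under \eqref{eq-T} we have $\PP(|X_n|>y)\lesssim y^{-4}(\log(2+y))^2$ for all $y>0$. Hence
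\[
\EE\,\theta\Big(\frac{|X_n|}u\Big)=\int_0^15s^4\,\PP(|X_n|>us)\intd s+\int_1^\infty\PP(|X_n|>us)\intd s\lesssim\frac{(\log(2+u))^2}{u^4},
\]
which gives \eqref{eq-upT}.
\end{proof}

The next lemma is a variant of the lower bound of Salem and Zygmund \cite{SZ}. We need it without moment assumptions and with a constant that grows with the variance.

\begin{lemma}\label{l-lower}
There is an absolute constant $c_0>0$ with the following property. Let $X',X_0,X_1,\ldots$ be independent copies of $X$, all independent of $X$, let $0<v<\EE|X-X'|^2\leq\infty$, and let $p>0$. Then there is $w_0$ such that
\[
\PP\Big(\Big\|\sum_{n=0}^\infty b_nX_nz^n\Big\|\leq c_0(vw\log w)^{\frac12}\Big)\leq p
\]
whenever $w\geq w_0$, $\sum|b_nX_n|<\infty$ almost surely, and $e^{-1}\leq b_n\leq1$ for $w$ consecutive indices $n$.
\end{lemma}

\begin{proof}
Let $(X_n')_n$ be an independent copy of $(X_n)_n$ and $\xi_n=X_n-X_n'$. By symmetry, the square of the probability in question is at most
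\[
\PP\big(H\leq2c_0(vw\log w)^{\frac12}\big),\quad\text{where } H=\Big\|\sum_n\sigma_nb_n\xi_nz^n\Big\|.
\]
Choose $K$ with $\EE(|\xi_0|^21_{\{|\xi_0|\leq K\}})>v$. Let $D$ be the set of those among the $w$ given indices for which $|\xi_n|\leq K$, and put $c_n=b_n\xi_n$ and $s^2=\sum_{n\in D}|c_n|^2$. By the weak law of large numbers,
\begin{equation}\label{eq-s}
s^2\geq e^{-2}vw
\end{equation}
with a probability that tends to $1$ as $w\to\infty$, uniformly in $(b_n)_n$. We now condition on all the $\xi_n$ and on the $\sigma_n$, $n\notin D$, and assume \eqref{eq-s}.

Let $G$ be the group of $w$-th roots of unity and $\varphi(\zeta)=\sum_{n\in D}|c_n|^2\zeta^n$. By Parseval's identity on $G$,
\[
\sum_{\zeta\in G}|\varphi(\zeta)|^2=w\sum_{n\in D}|c_n|^4\leq wK^2s^2.
\]
Thus $|\varphi(\zeta)|>s^2/2$ for at most $K':=4e^2K^2/v$ points of $G$. The vectors $\tau(\zeta)=(c_n\zeta^n)_{n\in D}$ satisfy $|\tau(\zeta)-\tau(\zeta')|^2=2s^2-2\operatorname{Re}\varphi(\zeta/\zeta')$. A greedy choice therefore gives at least $w/K'$ of them with mutual distances at least $s$. Regard them as real vectors and apply \eqref{eq-sud}. For large $w$ we obtain, with an absolute constant $c_1>0$,
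\[
\EE H\geq\EE\Big\|\sum_{n\in D}\sigma_nc_nz^n\Big\|\geq c_1s\sqrt{\log w};
\]
the first inequality holds by symmetry. Changing $\sigma_n$ changes $H$ by at most $2|c_n|$, so that $\operatorname{Var}H\leq s^2$ by the Efron-Stein inequality. By Chebyshev's inequality,
\[
\PP\Big(H\leq\frac{c_1}2s\sqrt{\log w}\Big)\leq\frac4{c_1^2\log w}.
\]
In view of \eqref{eq-s}, the lemma holds with $c_0=c_1/(4e)$.
\end{proof}

\section{A decomposition of the set of radii}\label{s-cells}

We treat the plane and the disk together, using the variable $t=\log r$. The function $\ell(t)=\log\mu_f(e^t)$ is increasing and convex. Its right derivative $\nu(t)$ is the central index of $f$, an increasing function with values in $\{0,1,2,\ldots\}$. For $m\geq0$ let
\[
\begin{array}{lll}
J_m=[m,m+1), & h_m=1 & \text{in the plane},\\[2pt]
J_m=[-2^{-m},-2^{-m-1}), & h_m=2^{m+1} & \text{in the disk}.
\end{array}
\]
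Put $J=\bigcup_mJ_m$, $h(t)=h_m$ for $t\in J_m$, and $\rho(A)=\int_Ah(t)\intd t$ for $A\subset J$. Then $\rho(J_m)=1$. In the disk we have $\frac12h(t)\leq\frac1{1-r}\leq2h(t)$. In both cases, $\rho(A)<\infty$ if and only if $\{e^t:t\in A\}$ has finite logarithmic measure.

A \emph{cell of generation} $j\geq1$ is one of the $2^j$ half-open intervals of equal length into which some $J_m$ is divided. For such a cell $I=[\alpha,\beta)$ we write
\[
h_I=h_m,\qquad w_I=\frac1{|I|}=2^jh_I,\qquad n_I=\nu(\alpha),\qquad I^*=[\alpha-|I|,\beta+|I|].
\]
Thus $\rho(I)=2^{-j}$. In the disk, $I^*$ ends no later than at $\min J_{m+2}<0$. The \emph{level} of $I$ is the integer $k\geq1$ with $2^k\leq L_f(e^\alpha)<2^{k+1}$.

\begin{definition}
The cell $I=[\alpha,\beta)$ is \emph{regular} if $\nu(\beta+|I|)-\nu(\alpha-|I|)<w_I/2$.
\end{definition}

Subcells of regular cells are regular, and in each $J_m$ all cells of sufficiently high generation are regular. Hence the maximal regular cells form a partition of $J$, with finitely many of them in each $J_m$. Those of generation $1$ will be called \emph{base cells}. For $j\geq2$, we denote by $\CC_{j,k}$ the family of maximal regular cells of generation $j$ and level $k$.

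The first lemma is a simple comparison of the kind that is classical in Wiman-Valiron theory, see \cite{Hayman}.

\begin{lemma}\label{l-reg}
Let $I=[\alpha,\beta)$ be regular and $t\in[\alpha,\beta]$. Then
\begin{equation}\label{eq-window}
|a_n|e^{nt}\leq\mu_f(e^t)\,e^{1-|n-n_I|/w_I},\quad n\geq0.
\end{equation}
Moreover, for any function $g$ that is analytic for $|z|<R$,
\begin{equation}\label{eq-ends}
\frac{M_g(e^t)}{\mu_f(e^t)}\leq e\max\Big\{\frac{M_g(e^\alpha)}{\mu_f(e^\alpha)},\frac{M_g(e^\beta)}{\mu_f(e^\beta)}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
On $I^*$ we have $|\nu-n_I|\leq w_I$. Consequently $|\ell(t')-\ell(t)-n_I(t'-t)|\leq1$ whenever $|t'-t|\leq1/w_I$, and then
\[
|a_n|e^{nt}\leq e^{\ell(t')-n(t'-t)}\leq e^{\ell(t)+1-(n-n_I)(t'-t)}.
\]
Taking $t'=t\pm1/w_I$ gives \eqref{eq-window}. For \eqref{eq-ends}, note that $\log M_g(e^t)-n_It$ is convex by the three circles theorem, while $\ell(t)-n_It$ varies by at most $1$ on $[\alpha,\beta]$.
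\end{proof}

The following count is the main deterministic ingredient.

\begin{lemma}\label{l-count}
Let $j\geq2$ and $k\geq1$. With constants that depend only on $f$:
\begin{enumerate}[label=\emph{(\roman*)}]
\item in the plane, $\#\CC_{j,k}\lesssim2^{k/2}$;
\item in the disk, each $J_m$ contains $\lesssim2^{k/2}$ cells of $\CC_{j,k}$, and $\#\CC_{j,k}\lesssim2^{k/2}+2^{k-j}$;
\item in the plane, $n_I$ takes $\lesssim2^{k/2}$ values as $I$ runs through the base cells of level $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every cell of $\CC_{j,k}$ is one half of a non-regular cell of generation $j-1$ whose left endpoint $\alpha$ satisfies
\begin{equation}\label{eq-budget}
\int_{\min J}^\alpha\nu(t)\intd t=\ell(\alpha)-\ell(\min J)\lesssim2^k.
\end{equation}
It suffices to count these larger cells.

Let $I_1,\ldots,I_N$ be such cells, ordered from left to right and all of the same length $1/w$. The intervals $I_1^*,I_4^*,I_7^*,\ldots$ do not overlap, and $\nu$ increases by at least $w/2$ across each of them. Hence $\nu\geq\frac w2\lfloor\frac{i-1}3\rfloor$ on $I_i$, and \eqref{eq-budget} for $I_N$ gives
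\[
\sum_{i<N}\Big\lfloor\frac{i-1}3\Big\rfloor\lesssim2^k.
\]
Thus $N\lesssim2^{k/2}$. This proves (i) and the first part of (ii).

In the disk, let $N_m$ be the number of these cells in $J_m$. The same argument shows that $\nu\geq\frac{N_m}3\cdot\frac{2^{j-1}h_m}2$ on $J_{m+2}$, an interval of length $\frac1{4h_m}$. Therefore $\int_{J_{m+2}}\nu(t)\intd t\geq2^jN_m/48$. If $N_{m'}\geq1$, then \eqref{eq-budget} for a cell in $J_{m'}$ yields $\sum_{m\leq m'-3}N_m\lesssim2^{k-j}$. Each of the three remaining terms of $\sum_{m\leq m'}N_m$ is $\lesssim2^{k/2}$. As $m'$ is arbitrary subject to $N_{m'}\geq1$, (ii) follows.

For (iii), choose one base cell of level $k$ for each of $N$ distinct values of $n_I$, and order these cells from left to right. They have length $\frac12$, and $\nu\geq i-1$ on the $i$-th one. The last one satisfies \eqref{eq-budget}, so that $\sum_{i<N}(i-1)\lesssim2^k$.
\end{proof}

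Now fix an admissible function $\Psi$ and put
\[
\lambda_k=\min\{\Psi(2^k),2^k\},\qquad\eta_k=\frac{2^{k/2}}{\lambda_k}.
\]
By monotonicity, admissibility is equivalent to $\sum_k2^{k/2}/\Psi(2^k)<\infty$. In particular,
\[
\sum_k\eta_k<\infty\quad\text{and}\quad\Psi(x)\gtrsim\sqrt x.
\]
Let $E_0$ be the union of all cells of $\CC_{j,k}$ with $2^j>\lambda_k$. By Lemma \ref{l-count},
\begin{equation}\label{eq-E0}
\rho(E_0)\lesssim\sum_k\sum_{2^j>\lambda_k}2^{-j}\big(2^{k/2}+2^{k-j}\big)\lesssim\sum_k(\eta_k+\eta_k^2)<\infty.
\end{equation}
The cells of $\CC_{j,k}$ with $2^j\leq\lambda_k$ will be called \emph{main cells}; note that $j\leq k$ for them. Thus $J$ is the disjoint union of $E_0$, the main cells and the base cells.

\begin{remark}
Summing \eqref{eq-window} over $n$ shows that $M_f(r)\lesssim h(t)\mu_f(r)\Psi(L_f(r))$ for $t\in J\setminus E_0$. In the disk this is a version of Maci\'a's inequality in which $L_f(r)$ takes the place of $\log\frac{\mu_f(r)}{1-r}$.
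\end{remark}

Finally, we bring in an independent centred sequence $(X_n)_n$ satisfying \eqref{eq-V}. Since $\EE\sum|a_nX_n|r^n<\infty$ for every $r<R$, the function $F$ is almost surely analytic for $|z|<R$. Put
\[
Y(t)=\frac{M_F(e^t)}{\mu_f(e^t)},\qquad U(t)=\Big(h(t)\,\Psi\big(L_f(e^t)\big)\log\big(h(t)L_f(e^t)\big)\Big)^{\frac12}.
\]
For $r$ close to $R$, both \eqref{eq-plane} and \eqref{eq-disk2} amount to $Y(t)\lesssim U(t)$. For a regular cell $I$ and $u\geq(w_I\log w_I)^{\frac12}$, consider the event
\[
B(I,u)=\Big\{\sup_{t\in I}Y(t)>eC_0u\Big\}.
\]
By Lemma \ref{l-reg}, we may apply Lemma \ref{l-upper} at the two endpoints of $I$, and $\PP(B(I,u))$ satisfies \eqref{eq-up} with $w=w_I$, as well as \eqref{eq-upT} if \eqref{eq-T} holds.

\begin{lemma}\label{l-main}
For every main cell $I\in\CC_{j,k}$ there is an event $B_I$ outside which $Y\leq eC_0U$ on $I$, and such that
\begin{equation}\label{eq-BI}
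\PP(B_I)\lesssim\frac{2^j}{\lambda_k\log(2^kh_I)}.
\end{equation}
If \eqref{eq-T} holds, then
\begin{equation}\label{eq-BIT}
\PP(B_I)\lesssim\frac1{(2^kh_I)^2}+\frac{2^j}{\lambda_k^2h_I}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u^2=\lambda_kh_I\log(2^kh_I)$, so that $u\leq U$ on $I$. From $w_I\leq\lambda_kh_I\leq2^kh_I$ we get $u^2/w_I\geq\log(2^kh_I)\geq\log w_I$ and $\log(2+u)\lesssim\log(2^kh_I)$. Take $B_I=B(I,u)$ and use \eqref{eq-up} and \eqref{eq-upT}.
\end{proof}

\section{L\'evy's phenomenon in the plane}\label{s-plane}

Under \eqref{eq-V} alone, infinitely many of the events $B_I$ may occur. What we control is the total measure of the corresponding cells. Let $E_1$ be the random union of the main cells $I$ for which $B_I$ occurs.

\begin{proof}[Proof of Theorem \ref{t-plane}]
Here $h=1$. By \eqref{eq-BI} and Lemma \ref{l-count}(i),
\[
\EE\rho(E_1)\lesssim\sum_k\sum_{j\leq k}2^{k/2}\,2^{-j}\,\frac{2^j}{\lambda_kk}\leq\sum_k\eta_k<\infty.
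\]
Thus $\rho(E_1)<\infty$ almost surely. If \eqref{eq-T} holds, then \eqref{eq-BIT} gives
\[
\sum_I\PP(B_I)\lesssim\sum_k\sum_{2^j\leq\lambda_k}2^{k/2}\Big(\frac1{4^k}+\frac{2^j}{\lambda_k^2}\Big)\lesssim\sum_k\big(k2^{-3k/2}+\eta_k\big)<\infty.
\]
In that case $E_1$ is almost surely a finite union of cells, by the Borel-Cantelli lemma.

It remains to consider the base cells. For these $w_I=2$, and \eqref{eq-window} shows that $Y\leq W_{n_I}$ on $I$, where
\[
W_n=\sum_{i=0}^\infty e^{1-|i-n|/2}|X_i|.
\]
By Minkowski's inequality, $\sup_n\EE W_n^2<\infty$. By Lemma \ref{l-count}(iii), the probability that $W_{n_I}^2>\lambda_k$ for some base cell $I$ of level $k$ is therefore $\lesssim2^{k/2}/\lambda_k=\eta_k$. Hence, almost surely, $Y\leq\lambda_k^{1/2}\lesssim U$ on all base cells of sufficiently large level $k$. Since $\mu_f(r)\to\infty$, there are only finitely many base cells of each level.

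Altogether, $Y(t)\lesssim U(t)$ holds almost surely for all large $t\notin E_0\cup E_1$, and under \eqref{eq-T} for all large $t\notin E_0$. With \eqref{eq-E0} this proves the theorem.
\end{proof}

\section{L\'evy's phenomenon in the disk}\label{s-disk}

In the disk there may be more main cells, because of the term $2^{k-j}$ in Lemma \ref{l-count}(ii). The additional ones are spread over many intervals $J_m$, and the growth of $h_m$ makes up for their number.

\begin{proof}[Proof of Theorem \ref{t-disk}]
Define $E_1$ as in the previous section. By \eqref{eq-BI},
\[
\EE\rho(E_1)\lesssim\sum_k\frac1{\lambda_k}\sum_{2\leq j\leq k}\Sigma_{j,k},\quad\text{where }\Sigma_{j,k}=\sum_{m\geq0}\frac{\#\{I\in\CC_{j,k}:I\subset J_m\}}{k+m}.
\]
If $j\geq k/2$, then $\#\CC_{j,k}\lesssim2^{k/2}$ and hence $\Sigma_{j,k}\lesssim2^{k/2}/k$. If $j<k/2$, then $\#\CC_{j,k}\lesssim2^j\cdot2^{k-2j}$, and each $J_m$ contains at most $2^j$ cells of generation $j$. Comparison with the harmonic series gives
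\[
\Sigma_{j,k}\lesssim2^j\log(2+2^{k-2j})\lesssim2^j(1+k-2j).
\]
It follows that $\sum_{j}\Sigma_{j,k}\lesssim2^{k/2}$, so that $\EE\rho(E_1)\lesssim\sum_k\eta_k<\infty$.

If \eqref{eq-T} holds, then \eqref{eq-BIT} and the first part of Lemma \ref{l-count}(ii) give
\[
\sum_I\PP(B_I)\lesssim\sum_m\frac1{h_m}\sum_k\big(k2^{-3k/2}+\eta_k\big)<\infty,
\]
and $E_1$ is almost surely a finite union of cells. In either case $Y\lesssim U$ on the main cells outside $E_1$. This is \eqref{eq-disk2}, which implies \eqref{eq-disk} for $r$ close to $1$.

We turn to the base cells. Each $J_m$ contains at most two of them, and they have $w_I=w:=2^{m+2}$. First take $u^2=w(m+2)^{3/2}$. By \eqref{eq-up} we have $\PP(B(I,u))\lesssim(m+2)^{-3/2}$, which is summable. Thus, almost surely, on all but finitely many base cells,
\[
Y(t)^2\lesssim\frac1{1-r}\Big(\log\frac1{1-r}\Big)^{\frac32}.
\]
Since $\Psi(x)\gtrsim\sqrt x$, this implies \eqref{eq-disk} on these cells for $r$ close to $1$.

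To obtain \eqref{eq-disk2}, take instead $u^2=w(m+2)$, so that $u\lesssim U$ on $I$. Under \eqref{eq-T}, inequality \eqref{eq-upT} gives $\PP(B(I,u))\lesssim e^{-2m}+2^{-m}$. If the $X_n$ are identically distributed, then \eqref{eq-up} gives
\[
\PP(B(I,u))\lesssim e^{-2m}+w\,\EE\,\theta\Big(\frac{|X_0|}{\sqrt w}\Big).
\]
This is also summable over $m$, because for $y\geq0$, with $w$ running through the powers of $2$,
\[
\sum_ww\,\theta\Big(\frac y{\sqrt w}\Big)=\sum_{w\leq y^2}y\sqrt w+\sum_{w>y^2}\frac{y^5}{w^{3/2}}\lesssim y^2.
\]
In both cases, almost surely, $Y\lesssim U$ on all but finitely many base cells. Together with \eqref{eq-E0}, this proves all the assertions.
\end{proof}

\begin{remark}
Condition \eqref{eq-V} by itself does not imply \eqref{eq-disk2}. Let $f(z)=\frac1{1-z}$ and $y_n^2=n\log n\log_2n$. For large $n$, let $X_n$ take each of the values $\pm y_n$ with probability $\frac12y_n^{-2}$, and the value $0$ otherwise. Almost surely, $X_n\neq0$ for infinitely many $n$. For such $n$, Cauchy's inequality gives $M_F(r)\gtrsim y_n$ on $[1-\frac1n,1-\frac1{2n}]$. This interval has logarithmic measure $\log2$, and on it the right-hand side of \eqref{eq-disk2} is of order $(n\log n)^{\frac12}$.
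\end{remark}

\section{Optimality}\label{s-opt}

From now on the $X_n$ are independent copies of $X$. The radius of convergence of $F$ is almost surely constant by the zero-one law. If it is less than $R$ for one of the functions $f$ below, then the required lower estimates are trivial, so we assume that it is at least $R$.

\subsection{A family of examples}
We use the classical device of prescribing the points at which the central index jumps. For $i=1,2,\ldots$ we successively choose the following data.
\begin{itemize}
\item A finite set $K_i$ of consecutive integers, lying to the right of $K_{i-1}$, with smallest element $k_i\geq6$.
\item Numbers $\varepsilon_k\in(0,\frac12]$, $k\in K_i$, such that $\frac12\leq\sum_{k\in K_i}\varepsilon_k\leq1$, and $\varepsilon_{k+1}\leq\sqrt2\,\varepsilon_k$ whenever $k,k+1\in K_i$.
\item An integer $m_i$. We take $m_i=i$, except in the proof of Theorem \ref{t-sharp}(b), where $m_i=2^{k_i}$. In either case $m_i\leq2^{k_i}$.
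\end{itemize}
When $k\in K_i$, we abbreviate $h=h_{m_i}$. In $J_{m_i}$ we place, from left to right, adjacent half-open intervals $I_k$, $k\in K_i$, of length $\varepsilon_k/h$. We divide $I_k$ into
\[
N_k=\Big\lceil\frac{2^kh}{\varepsilon_k}\Big\rceil
\]
equal parts and mark their left endpoints. We always take $k_i$ so large that
\begin{equation}\label{eq-gap}
2^{k_i}\geq(i+1)\sum_{k\in K_1\cup\cdots\cup K_{i-1}}N_k.
\end{equation}
Let $t_1<t_2<\cdots$ be all the marked points, and define $f$ by $a_0=1$ and $a_n=e^{-t_1-\cdots-t_n}$. Since $e^{t_n}\to R$, the radius of convergence is $R$. For $t\in[t_n,t_{n+1})$ we have
\[
\nu(t)=n\quad\text{and}\quad\ell(t)=\sum_{p\leq n}(t-t_p)\geq0.
\]
Let $A_k$ be the middle third of $I_k$, and let $A^{(i)}=\bigcup_{k\in K_i}A_k$. Then $\rho(A^{(i)})\geq\frac16$.

\begin{lemma}\label{l-example}
Let $k\in K_i$, $t\in A_k$ and $r=e^t$.
\begin{enumerate}[label=\emph{(\roman*)}]
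\item We have $\log\mu_f(r)\leq2^{k+5}$, and in the disk also $\log\frac{\mu_f(r)}{1-r}\leq2^{k+5}$.
\item There are $\lceil2^{k/2}h/\varepsilon_k\rceil$ consecutive indices $n$ with $a_nr^n\geq e^{-1}\mu_f(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq-gap}, the points marked at earlier stages contribute at most $2^k$ to $\ell(t)$. For $l\in K_i$ with $l\leq k$, the points in $I_l$ contribute at most
\[
N_l\sum_{q=l}^k\frac{\varepsilon_q}h\leq2^{l+1}\sum_{q=l}^k2^{(q-l)/2}\leq7\cdot2^{(k+l)/2}.
\]
Summing over $l$, we find that $\ell(t)\leq25\cdot2^k$. In the disk, $\log\frac1{1-r}\leq m_i+2\leq3\cdot2^k$.

(ii) Put $W=2^{k/2}h/\varepsilon_k$ and $n=\nu(t)$. Consecutive marked points of $I_k$ are at distance at most $W^{-2}$. Since $N_k\geq8W$, at least $W$ of them lie to the right of $t$. For integers $0\leq q<W$ we thus have
\[
\frac{a_{n+q}r^{n+q}}{\mu_f(r)}=\exp\Big(-\sum_{p=1}^q(t_{n+p}-t)\Big)\geq e^{-q^2/W^2}\geq e^{-1}.\qedhere
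\]
\end{proof}

Let $\Psi$ be any positive increasing function. By (i), each of \eqref{eq-plane} and \eqref{eq-disk} implies, for $t\in A_k$ and large $k$, that $Y(t)$ is at most a constant multiple of
\begin{equation}\label{eq-Uk}
U_k:=\Big(h\,\Psi(2^{k+5})\log(2^kh)\Big)^{\frac12}.
\end{equation}

\begin{lemma}\label{l-large}
Let $0<v_i<\EE|X-X'|^2$ for $i\geq1$, and suppose that $2^{k_i/2}$ is at least the number $w_0$ of Lemma \ref{l-lower} for $v=v_i$ and $p=1/i$. Then, almost surely, there are infinitely many $i$ for which the points $t\in A_k$, $k\in K_i$, with
\begin{equation}\label{eq-large}
Y(t)^2\geq\frac{c_0^2}2\,v_i\,\frac{2^{k/2}h}{\varepsilon_k}\log(2^kh)
\end{equation}
form a set of $\rho$-measure at least $\frac1{12}$.
\end{lemma}

\begin{proof}
Let $t\in A_k$ and $w=\lceil2^{k/2}h/\varepsilon_k\rceil$, so that $\log w\geq\frac12\log(2^kh)$. By Lemmas \ref{l-example}(ii) and \ref{l-lower}, inequality \eqref{eq-large} fails with probability at most $1/i$. By Fubini's theorem and Markov's inequality, it holds on at least half of $A^{(i)}$ with probability at least $1-2/i$. As these probabilities tend to $1$, almost surely infinitely many of the events occur.
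\end{proof}

\subsection{The rate of growth}

\begin{proof}[Proof of Theorem \ref{t-sharp}]
Fix $v$ with $0<v<\EE|X-X'|^2$. We choose each $k_i$ so large that \eqref{eq-gap} holds and Lemma \ref{l-large} applies with $v_i=v$.

(a) Let $\delta_k=\min\{\frac12,2^{k/2}/\Psi(2^{k+5})\}$. Then $\delta_{k+1}\leq\sqrt2\,\delta_k$, and $\sum_k\delta_k=\infty$ because $\Psi$ is not admissible. At stage $i$ we put $\varepsilon_k=\delta_k/i$ for $k=k_i,k_i+1,\ldots$, and we end $K_i$ as soon as the sum of these numbers reaches $\frac12$. Then \eqref{eq-large} gives $Y(t)^2\geq\frac12c_0^2\,v\,i\,U_k^2$. Almost surely this holds, for infinitely many $i$, on a subset of $J_i$ of measure at least $\frac1{12}$. The claim follows from \eqref{eq-Uk}.

(b) Take $K_i=\{k_i\}$, $\varepsilon_{k_i}=\frac12$ and $m_i=2^{k_i}$. By Lemma \ref{l-example}(i), and since $\mu_f\geq1$, we have on $A_{k_i}$ that
\[
\log\frac{\mu_f(r)}{1-r}\asymp\log\frac1{1-r}\asymp\log h\asymp2^{k_i}.
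\]
Hence \eqref{eq-large} yields $Y(t)^2\gtrsim\frac1{1-r}\big(\log\frac{\mu_f(r)}{1-r}\big)^{\frac12}\log\frac1{1-r}$, as required.
\end{proof}

\subsection{The random variables}

\begin{proof}[Proof of Theorem \ref{t-law}]
The conditions are sufficient by Theorems \ref{t-plane} and \ref{t-disk}. For their necessity we use the construction above with $K_i=\{k_i\}$, $\varepsilon_{k_i}=\frac12$ and $m_i=i$. We define $\Psi(x)=i^22^{k_i/2}$, where $i$ is the least index with $x\leq2^{k_i+5}$. This function is increasing. It is admissible, whatever the choice of the $k_i$, since
\[
\int_2^\infty\frac{\intd x}{\sqrt x\,\Psi(x)}\leq\sum_i\frac{2\cdot2^{(k_i+5)/2}}{i^22^{k_i/2}}<\infty.
\]
Moreover, $U_{k_i}^2=h_i\,i^22^{k_i/2}\log(2^{k_i}h_i)$.

(a) Suppose that $\EE|X|^2=\infty$. Then $\EE|X-X'|^2=\infty$, so we can choose the $k_i$ such that Lemma \ref{l-large} applies with $v_i=i^3$. Now \eqref{eq-large} reads $Y(t)^2\geq c_0^2\,i\,U_{k_i}^2$. As in the previous proof, $X$ does not have the L\'evy property.

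Next, suppose that $X$ has finite variance and the L\'evy property. The variable $X-\EE X$ has this property too. If $\EE X\neq0$, then subtracting the two random series shows that $M_f$ itself satisfies \eqref{eq-plane}, respectively \eqref{eq-disk}, outside a set of finite logarithmic measure, for every $f$ and for $\Psi(x)=x^{3/4}$. This is false for $f(z)=e^z$, where $M_f(r)/\mu_f(r)\asymp\sqrt r$ and $\log\mu_f(r)\sim r$. In the disk it is false for $f(z)=\frac1{1-z}$.

(b) The uniform L\'evy property implies the L\'evy property, and hence that $\EE X=0$. Suppose that $y^4(\log y)^{-2}\PP(|X|>y)$ is unbounded as $y\to\infty$. For fixed $i$, let
\[
V_i(k)=i\Big(h_i\,i^22^{k/2}\log(2^kh_i)\Big)^{\frac12}.
\]
If $k$ is large and $V_i(k)\leq y<V_i(k+1)$, then $y^4(\log y)^{-2}\asymp2^k$, with constants depending on $i$. So there are arbitrarily large $k$ with $2^k\,\PP(|X|>V_i(k))\geq1$. Let $k_i$ be such a number that also satisfies \eqref{eq-gap}. Then
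\begin{equation}\label{eq-tail}
\PP\big(|X|>iU_{k_i}\big)\geq2^{-k_i}.
\end{equation}

Let $E\subset J$ be any non-random set with $\rho(E)<\infty$, and write $N=N_{k_i}\geq2^{k_i+1}$. The interval $A_{k_i}$ contains at least $N/3-2$ of the intervals $[t_n,t_{n+1})$, each of $\rho$-measure $\frac1{2N}$. At most $2N\rho(E\cap J_i)$ of them are contained in $E$, and $\rho(E\cap J_i)\to0$. For large $i$ we thus find a set $D_i$ of at least $N/4$ indices $n$, each of which equals $\nu(t)$ for some $t\in A_{k_i}\setminus E$. The sets $D_i$ are disjoint, and by \eqref{eq-tail}
\[
\sum_i\sum_{n\in D_i}\PP\big(|X_n|>iU_{k_i}\big)=\infty.
\]
By the second Borel-Cantelli lemma there are, almost surely, infinitely many $i$ with $|X_n|>iU_{k_i}$ for some $n\in D_i$. At the corresponding point $t\notin E$, Cauchy's inequality gives $Y(t)\geq|X_n|>iU_{k_i}$. In view of \eqref{eq-Uk}, $X$ does not have the uniform L\'evy property.
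\end{proof}

\end{document}
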